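\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MBE}{M_2^{\mathrm{path}}}

\begin{document}

\title{Sharp Betti number estimates for finite and infinite\\ non-negatively curved graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hehl and M\"unch bounded the first Betti number of a finite graph by $\deg_{\min}/2$ under non-negative Ollivier curvature, and by $\deg_{\min}-1$ under non-negative Bakry-\'Emery curvature. We improve both estimates.
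For Ollivier curvature with respect to the combinatorial distance, we remove the finiteness assumption. If the jump rates of a locally finite graph are bounded away from zero, then its fundamental group is finitely generated and virtually abelian of rank at most $\deg_{\min}/2$. In particular, the analogue of Milnor's conjecture holds for these graphs.
For finite graphs with non-negative Bakry-\'Emery curvature, we prove the optimal bound $\deg_{\min}/2$.
In both settings, the Betti number equals $\deg_{\max}/2$ only for finite tori.
Finally, we show that the hypotheses cannot be dropped. For instance, we construct an unweighted graph of unbounded degree with positive Lin-Lu-Yau curvature, a vertex of degree one, and non-zero first Betti number.
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed manifold of non-negative Ricci curvature, the dimension controls the first Betti number \cite{Bochner}, and the fundamental group is virtually abelian \cite{CG}. Open manifolds are much less rigid. Their fundamental group can be infinite under positive Ricci curvature \cite{Nab}, and it need not be virtually abelian \cite{Wei}. Milnor conjectured that it is finitely generated \cite{Milnor}, which was disproved by Bru\`e, Naber and Semola \cite{BNS}.

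Discrete versions of Bochner's theorem go back to Forman \cite{Forman}. On graphs, one mostly works with the curvature of Ollivier \cite{Ollivier,LLY,MW} or that of Bakry and \'Emery \cite{BE,LY}. The topology of a graph $G$ is then measured after filling in short cycles, namely those of length at most five in the first case and at most four in the second. We write $M_2(G)$ and $\MBE(G)$ for the resulting complexes. Kempton, M\"unch and Yau proved that $\beta_1(\MBE(G))=0$ for finite graphs of positive Bakry-\'Emery curvature \cite{KMY}. The closest predecessor of this paper is the work of Hehl and M\"unch \cite{HM}. For finite graphs, they proved
\begin{equation}\label{eq:HM}
\beta_1(M_2(G))\le \frac{\deg_{\min}}2 \qquad\text{and}\qquad \beta_1(\MBE(G))\le \deg_{\min}-1
\end{equation}
under non-negative Ollivier and Bakry-\'Emery curvature, respectively. Both proofs start from a place where a harmonic one-form is largest, so they depend on finiteness.

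Since then, there has been rapid progress on volume growth under non-negative Ollivier curvature. By results of Brena, Hutchcroft and M\"unch \cite{BHM} and of Brena and Bru\`e \cite{BB}, a group with a non-negatively curved Cayley graph is virtually abelian. Bai, Cheng and Hua proved polynomial growth for all unweighted graphs of bounded degree and non-negative Lin-Lu-Yau curvature \cite{BCH}, see also \cite{DLZ}, and Zhao found the optimal exponent $\lfloor \deg_{\max}/2\rfloor$ \cite{Zhao}. Applied to a cover, Zhao's theorem yields $\beta_1\le \deg_{\max}/2$ for these graphs, finite or not. To our knowledge, this is the best estimate available for infinite graphs. Growth bounds do not show that the fundamental group is finitely generated. Nor do they detect the minimum degree: the quotient of $\Z^m$ by the permutations of the coordinates, with the induced rates, is non-negatively curved, grows like $r^m$, and has a vertex of degree two.

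Here we extend the first estimate in \eqref{eq:HM} to infinite graphs, where it becomes part of a structure theorem for the fundamental group, and we replace the second estimate by the optimal one.

\subsection{Main results}

We allow arbitrary, possibly non-reversible, jump rates $p(x,y)$. Let $p_{\min}$ be their infimum over all edges, and let $\deg_0(x)$ be the number of edges at $x$ with Ollivier curvature zero. Distances are combinatorial unless stated otherwise.

\begin{theorem}\label{th:A}
Let $G$ be a finite or infinite graph with $p_{\min}>0$ and non-negative Ollivier curvature. Then $\pi_1(M_2(G))$ is finitely generated and has a subgroup of finite index isomorphic to $\Z^k$, where
\[
\beta_1(M_2(G))\le k\le \frac12\min_{x}\deg_0(x)\le\frac{\deg_{\min}}2 .
\]
\end{theorem}

This is Theorem~\ref{th:Ollivier} below. The condition $p_{\min}>0$ holds for every finite graph. It also holds for every locally finite unweighted graph with the non-normalized Laplacian, and for every unweighted graph of bounded degree with the normalized Laplacian. The bound by $\deg_0$ strengthens the vanishing theorem \cite[Theorem~1.1]{HM}: if at some vertex at most one edge has curvature zero, then the fundamental group is finite.

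The proof uses no harmonic one-forms. We first show that an orbit of a group contains no infinite antichain for the geodesic order. For this we use the test functions introduced by Bai, Cheng and Hua \cite{BCH}. As a consequence, there are periodic geodesics. We then collapse a family of them, which preserves the curvature condition, lowers the rank by one, and lowers every degree by at least two.

Our second result concerns Bakry-\'Emery curvature.

\begin{theorem}\label{th:B}
Every finite graph $G$ with non-negative Bakry-\'Emery curvature satisfies
\[
\beta_1(\MBE(G))\le\frac{\deg_{\min}}2 .
\]
\end{theorem}

This is Theorem~\ref{th:BE} below. It improves \eqref{eq:HM} whenever $\deg_{\min}\ge3$. The new ingredient is that the values of a harmonic one-form have the same distribution at all vertices, whereas \cite{HM} shows this for the second moment. Both estimates come with a rigidity statement.

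\begin{theorem}\label{th:C}
\begin{enumerate}[(i)]
\item If $G$ is as in Theorem~\ref{th:A} and $\beta_1(M_2(G))=\deg_{\max}/2$, then $G$ is finite.
\item A finite graph has non-negative Bakry-\'Emery curvature and $\beta_1(\MBE(G))=\deg_{\max}/2=k$ if and only if it is a torus $\Z^k/\Lambda$ with translation invariant rates, where $\|v\|_1\ge5$ for all $v\in\Lambda\setminus\{0\}$.
\end{enumerate}
\end{theorem}

The two parts are Theorems~\ref{th:rigidO} and~\ref{th:rigidBE}. By (i), the discrete flat tori of \cite[Theorem~1.3]{HM} remain the only equality cases when infinite graphs are allowed.

One would like the bound $\deg_{\min}/2$ to hold for every locally finite, non-negatively curved graph. One would also like to allow general path metrics, as \cite{HM} does for finite graphs. Both extensions are false.

\begin{theorem}\label{th:D}
Each of the following classes contains an infinite graph with $\deg_{\min}=1$ and $\beta_1\ge1$.
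\begin{enumerate}[(i)]
\item Locally finite unweighted graphs with the normalized Laplacian and positive Ollivier curvature on every edge.
\item Weighted graphs of bounded degree, with rates bounded above and below, and with non-negative Ollivier curvature for a path metric with edge lengths in $[1,2]$.
\item Weighted graphs of bounded degree, with rates bounded above and below, and with non-negative Bakry-\'Emery curvature.
\end{enumerate}
\end{theorem}

The examples are constructed in Section~\ref{sec:ex}. We do not decide whether Theorem~\ref{th:B} holds for infinite unweighted graphs, and we do not classify the graphs with $\beta_1=\deg_{\min}/2$.

\section{Setup and notation}

We fix the notation for graphs and their complexes, recall the two curvature conditions, and check that they pass to the universal cover.

\subsection{Graphs and CW complexes}

A graph $G=(V,p)$ is a countable set $V$ with rates $p:V\times V\to[0,\infty)$ such that $p(x,x)=0$, and $p(x,y)>0$ if and only if $p(y,x)>0$. In the latter case we write $x\sim y$. All graphs are connected and locally finite. We set
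\[
p(x,A)=\sum_{y\in A}p(x,y),\qquad D(x)=p(x,V),\qquad p_{\min}=\inf_{x\sim y}p(x,y),
\]
and define the Laplacian by $\Delta f(x)=\sum_y p(x,y)(f(y)-f(x))$. A weighted graph has rates $p(x,y)=w(x,y)/\mu(x)$ with $w$ symmetric. On an unweighted graph, the non-normalized Laplacian has rates $1$, and the normalized Laplacian has rates $1/\deg(x)$. Here $\deg(x)$ is the number of neighbors of $x$, with infimum $\deg_{\min}$ and supremum $\deg_{\max}$. We write $d$ for the combinatorial distance and $B_r(x)$ for its closed balls. Group actions on $G$ always preserve $p$. An action is free if only the identity fixes a vertex.

The complex $\MBE(G)$ has a 2-cell for each cycle of length at most four, and $M_2(G)$ has one for each cycle of length at most five. The definition in \cite{HM} omits the 5-cycles spanning a clique. These are contractible through triangles, so the fundamental group is the same. We put $\beta_1(M)=\dim H_1(M;\R)$.

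\subsection{Ollivier and Bakry-\'Emery curvature}

Following \cite{MW}, the Ollivier curvature of an edge $x\sim y$ is
\[
\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y): f \text{ is 1-Lipschitz},\ f(y)-f(x)=1\}.
\]
For the normalized Laplacian, this is the Lin-Lu-Yau curvature \cite[Theorem~2.1]{MW}. If $\kappa\ge0$ on all edges, then summing along a geodesic gives, for 1-Lipschitz $f$,
\begin{equation}\label{eq:mono}
f(y)-f(x)=d(x,y)\quad\Longrightarrow\quad \Delta f(y)\le\Delta f(x).
\end{equation}

The Bakry-\'Emery forms are given by
\begin{align*}
2\Gamma(f,g)(x)&=\sum_y p(x,y)(f(y)-f(x))(g(y)-g(x)),\\
2\Gamma_2(f,g)&=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(\Delta f,g).
\end{align*}
We abbreviate $\Gamma f=\Gamma(f,f)$ and $\Gamma_2f=\Gamma_2(f,f)$. Non-negative Bakry-\'Emery curvature means that $\Gamma_2f\ge0$ for all $f$.

\subsection{Lifting curvature to the universal cover}

Let $M$ be one of the two complexes, let $\widetilde G$ be the 1-skeleton of its universal cover, and let $q:\widetilde G\to G$ be the covering map. Each edge of $\widetilde G$ inherits the rates of its image. Then $\pi_1(M)$ acts freely on $\widetilde G$, and its orbits are the fibers of $q$. The next lemma is known from \cite{KMY,HM}. We include the argument since our graphs may be infinite.

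\begin{lemma}\label{lem:cover}
If $M=M_2(G)$, then $\kappa(x,y)=\kappa(qx,qy)$ for all edges of $\widetilde G$. If $M=\MBE(G)$, then $q$ is injective on balls of radius two, and non-negative Bakry-\'Emery curvature passes from $G$ to $\widetilde G$.
\end{lemma}

\begin{proof}
In the first case, closed walks of length at most five lift to closed walks. Let $u,v\in B_1(x)\cup B_1(y)$, so that $d(u,v)\le3$. Suppose $d(qu,qv)<d(u,v)$. The image of a geodesic from $u$ to $v$ and a geodesic from $qv$ to $qu$ form a closed walk of length at most five. Its lift is closed, which gives $d(u,v)\le d(qu,qv)$, a contradiction. So $q$ maps $B_1(x)\cup B_1(y)$ isometrically onto $B_1(qx)\cup B_1(qy)$. Since 1-Lipschitz functions extend from subsets, the curvatures agree.

In the second case, closed walks of length at most four lift to closed walks, so $q$ is injective on $B_2(x)$. Thus any $f$ agrees on $B_2(x)$ with some $h\circ q$, and $\Gamma_2f(x)=\Gamma_2h(qx)\geq0$.
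\end{proof}

\section{Betti number estimates for non-negative curvature}

The first four subsections treat Ollivier curvature. We call a graph \emph{admissible} if $p_{\min}>0$ and $\kappa\ge0$ on all edges, and we study the groups acting freely on such a graph. The last two subsections treat Bakry-\'Emery curvature and can be read independently.

\subsection{Antichains in the geodesic order}

Let $G$ be admissible and fix $o\in V$. The geodesic order is the partial order
\[
x\preceq y\quad\Longleftrightarrow\quad d(o,x)+d(x,y)=d(o,y).
\]
For $Z\subseteq V$, let $I(Z)=\{x: x\preceq z\text{ for some }z\in Z\}$. We call $A$ a lower set if $I(A)=A$, and we then put
\[
\Psi_A=\Delta\big(d(o,\cdot)+1_A\big).
\]
The following lemma is the mechanism of \cite[Section~3]{BCH}, see also \cite[Section~2]{Zhao}.

\begin{lemma}\label{lem:pot}
Let $A\subseteq A'$ be lower sets and let $x,y\in A$. Then
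\begin{enumerate}[(i)]
\item $|\Psi_A(x)|\le D(x)$,
\item $\Psi_A(y)\le\Psi_A(x)$ if $x\preceq y$,
\item $\Psi_{A'}(x)=\Psi_A(x)+p(x,A'\setminus A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\sim v$ with $u\in A$ and $v\notin A$, then $v\not\preceq u$, so $d(o,v)-d(o,u)\in\{0,1\}$. Hence $d(o,\cdot)+1_A$ is 1-Lipschitz. This gives (i), and by \eqref{eq:mono} also (ii). Part (iii) follows from the definition of $\Delta$.
\end{proof}

For $K>0$, let $V_K=\{x: D(x)\le K\}$. Every orbit of a group lies in such a set. The next lemma is our substitute for finiteness of the graph.

\begin{lemma}\label{lem:wqo}
Every infinite subset of $V_K$ contains two distinct vertices $z\preceq z'$.
\end{lemma}

\begin{proof}
Let $z_1,z_2,\ldots$ be distinct elements of the subset, and let $I_n=I(\{z_n\})$. After passing to a subsequence, $1_{I_n}$ converges pointwise to $1_A$ for a lower set $A$ containing $o$. For fixed $x\in A$ and large $n$, the sets $I_n$ and $A$ agree on $B_1(x)$. By Lemma~\ref{lem:pot},
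\[
\Psi_A(x)=\Psi_{I_n}(x)\ge\Psi_{I_n}(z_n)\ge-K .
\]
So $\Psi_A$ is bounded below on $A$, and we can choose $x\in A$ with
\begin{equation}\label{eq:almostmin}
\Psi_A(x)<\inf_A\Psi_A+p_{\min}.
\end{equation}
Fix $n$ with $I_n\cap B_1(x)=A\cap B_1(x)$. In particular, $x\preceq z_n$.

Suppose that $z_n\notin A$. A geodesic from $x$ to $z_n$ then contains an edge $y\sim y'$ with $x\preceq y\in A$ and $y'\in I_n\setminus A$. The lower set $A'=A\cup I_n$ agrees with $A$ on $B_1(x)$. Therefore, Lemma~\ref{lem:pot} gives
\[
\Psi_A(y)+p_{\min}\le\Psi_{A'}(y)\le\Psi_{A'}(x)=\Psi_A(x),
\]
which contradicts \eqref{eq:almostmin}. Hence $z_n\in A$, that is, $z_n\preceq z_m$ for all large $m$.
\end{proof}

We also need polynomial growth of $V_K$. This is the counting argument of \cite{BCH}, adapted to general rates and unbounded degree.

\begin{lemma}\label{lem:growth}
Let $J=\lfloor (D(o)+K)/p_{\min}\rfloor$. The set $Z=\{z\in V_K: d(o,z)=r\}$ has at most $\binom{r+J}{J}$ elements.
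\end{lemma}

\begin{proof}
Fix an enumeration of $V$ and let $z\in Z$. We construct vertices $x_t$ with $d(o,x_t)=t$ and sets $Z_t\ni z$ all of whose elements lie above $x_t$. Start with $x_0=o$ and $Z_0=Z$. For $t<r$, list in order the neighbors $y_0,y_1,\ldots$ of $x_t$ which lie in $I(Z_t)$ and have distance $t+1$ from $o$. For $w\in Z_t$, let $i(w)$ be the least $i$ with $y_i\preceq w$. Put
\[
j_t=i(z),\qquad x_{t+1}=y_{j_t},\qquad Z_{t+1}=\{w\in Z_t: i(w)=j_t\}.
\]
The vertices $y_0,\ldots,y_{j_t-1}$ lie in $I(Z_t)\setminus I(Z_{t+1})$. By Lemma~\ref{lem:pot},
\[
\Psi_{I(Z_{t+1})}(x_{t+1})\le\Psi_{I(Z_{t+1})}(x_t)\le\Psi_{I(Z_t)}(x_t)-j_t\,p_{\min}.
\]
Since $x_r=z$, summation gives $j_0+\dots+j_{r-1}\le J$. The sequence $(j_t)$ determines all $x_t$ and $Z_t$ recursively, and hence it determines $z$. There are $\binom{r+J}{J}$ such sequences.
\end{proof}

\subsection{Orbits carry word metrics}

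Lemma~\ref{lem:wqo} implies that the distance on an orbit is exactly a weighted word metric with finitely many generators.

\begin{lemma}\label{lem:word}
Let a group $H$ act freely on an admissible graph, let $o$ be a vertex, and put $|h|=d(o,ho)$. There is a finite set $S\subseteq H\setminus\{1\}$ such that every $h\in H$ can be written as
\[
h=s_1\cdots s_n\qquad\text{with } s_i\in S \text{ and } |h|=|s_1|+\dots+|s_n| .
\]
\end{lemma}

\begin{proof}
Let $S$ consist of those $s$ for which $so$ is a minimal element of $Ho\setminus\{o\}$ with respect to $\preceq$. These vertices form an antichain in $V_{D(o)}$. By Lemma~\ref{lem:wqo} and freeness, $S$ is finite. For $h\ne1$, there is $s\in S$ with $so\preceq ho$. This means $|h|=|s|+|s^{-1}h|$, and the claim follows by induction on $|h|$.
\end{proof}

The lemma applies to every subgroup of $H$ as well. This rules out the distorted center of a non-abelian nilpotent group.

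\begin{proposition}\label{prop:abelian}
A group acting freely on an admissible graph is finitely generated and virtually abelian.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:word}, the group is generated by a finite set $S$. A product $h$ of $n$ generators or their inverses satisfies $|h|\le n\max_{s\in S}|s|$. So the group has polynomial growth by Lemma~\ref{lem:growth}. By Gromov's theorem \cite{Gromov}, a finitely generated group of polynomial growth has a nilpotent subgroup $N$ of finite index. Finitely generated nilpotent groups are virtually torsion-free, so we may take $N$ torsion-free.

Suppose that $N$ is not abelian. Choose $a$ in the second center of $N$ but not in its center, and choose $b\in N$ with $c=[a,b]\ne1$. Then $c$ is central in $N$, so $c^{n^2}=[a^n,b^n]$ and $|c^{n^2}|\le2n(|a|+|b|)$. Now apply Lemma~\ref{lem:word} to the infinite cyclic group $\langle c\rangle$. The generators it provides are powers $c^m$ with $|m|\le L$ for some $L$. Hence $|c^{n^2}|\ge n^2/L$. For large $n$, the two bounds contradict each other.
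\end{proof}

\subsection{Collapsing a periodic direction}

Let $\gamma$ generate an infinite cyclic group acting freely on an admissible graph $G$. Let $o$ be a vertex and $\tau=d(o,\gamma o)$. Assume that
\[
\F=\{f:V\to\R \;:\; f\text{ is 1-Lipschitz and } f\circ\gamma=f+\tau\}
\]
is non-empty. We write $x\approx y$ if $f(y)-f(x)$ takes the same value for all $f\in\F$. This is an equivalence relation, and $x\approx\gamma x$. Its classes are a discrete version of Ma\~n\'e's static classes, and the function $\Phi$ in the next proof corresponds to his action potential \cite{Mane}. The curvature condition makes the classes compatible with the Laplacian.

\begin{lemma}\label{lem:classes}
In this situation, the following hold.
\begin{enumerate}[(i)]
\item If $x\approx y$, then $\Delta f(x)=\Delta f(y)$ for all $f\in\F$. Moreover, $x$ is joined to some $\gamma^ny$ by a path within its class.
\item For distinct classes $C,C'$, the rate $p(x,C')$ is the same for all $x\in C$.
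\item Every vertex lies on a bi-infinite geodesic within its class which is translated by a positive power of $\gamma$. All edges of this geodesic have curvature zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\F$ and $n\in\Z$, we have $f(y)-f(x)\le d(x,\gamma^ny)-n\tau$. The right-hand side is an integer, so the minimum
\[
\Phi(x,y)=\min_{n\in\Z}\big(d(x,\gamma^ny)-n\tau\big)
\]
exists, and $\Phi(x,x)=0$. All $f\in\F$ satisfy
\[
-\Phi(y,x)\le f(y)-f(x)\le\Phi(x,y).
\]
The functions $\Phi(x,\cdot)$ and $-\Phi(\cdot,x)$ belong to $\F$ and attain these bounds. Hence the non-negative integer $\Phi(x,y)+\Phi(y,x)$ vanishes exactly if $x\approx y$.

(i) Let $n$ attain the minimum in $\Phi(x,y)$. Every $f\in\F$ satisfies $f(y)-f(x)=\Phi(x,y)$, and thus $f(\gamma^ny)-f(x)=d(x,\gamma^ny)$. So every $f\in\F$ increases by one along each edge of a geodesic from $x$ to $\gamma^ny$, and this geodesic stays in the class. By \eqref{eq:mono}, $\Delta f(y)=\Delta f(\gamma^ny)\le\Delta f(x)$. Exchanging $x$ and $y$ gives equality.

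(ii) Choose $z\in C'$ and put
\[
f_1=\Phi(z,\cdot),\qquad f_2=\max\{f_1-1,\,-\Phi(\cdot,z)\}.
\]
Both functions lie in $\F$, and $f_2=f_1-1+1_{C'}$. By (i), $\Delta1_{C'}$ is constant on $C$. For $x\in C$, it equals $p(x,C')$.

(iii) Fix $x$ and put $e(m)=d(x,\gamma^mx)-m\tau$. This is a non-negative integer for all $m\in\Z$. By the triangle inequality, $e(n)\le2d(o,x)$ for $n\ge0$. Apply Lemma~\ref{lem:word} to $\langle\gamma\rangle$ with base vertex $x$. We get $L$ such that every $n$ has a decomposition
\[
n=m_1+\dots+m_j,\qquad 0<|m_i|\le L,\qquad e(n)=e(m_1)+\dots+e(m_j).
\]
For $n>2Ld(o,x)$, we have $j>e(n)$, so $e(m)=0$ for some $m=m_i$. Thus $d(x,\gamma^mx)=m\tau$, and $m>0$. Concatenate the $\langle\gamma^m\rangle$-translates of a geodesic from $x$ to $\gamma^mx$. Every $f\in\F$ increases by one along each edge $u\sim v$ of the resulting path. So the path is a geodesic within the class of $x$, and $0\le\kappa(u,v)\le\Delta f(u)-\Delta f(v)=0$ by (i).
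\end{proof}

By (ii), the classes form a graph $\overline G$ with rates $\overline p(C,C')=p(x,C')$ for $C\neq C'$ and $x\in C$. We write $[x]$ for the class of $x$. Note that $x$ has a neighbor in every class adjacent to $[x]$. We now choose $\gamma$ so that only one direction of a lattice is collapsed.

\begin{lemma}\label{lem:collapse}
Let $H\cong\Z^k$, $k\ge1$, act freely on an admissible graph $G$, and let $o\in V$. There is $\gamma\in H\setminus\{1\}$ with $\F\ne\emptyset$ such that $\overline G$ is admissible, a subgroup $H'\cong\Z^{k-1}$ of $H$ acts freely on $\overline G$, and
\[
\deg_0(x)\ge\deg_0([x])+2\qquad\text{for all }x\in V.
\]
\end{lemma}

\begin{proof}
Identify $H$ with $\Z^k\subset\R^k$, and let $S$ and $|\cdot|$ be as in Lemma~\ref{lem:word}. In the finite set $P=\{s/|s|:s\in S\}$, choose a point $v=\gamma/|\gamma|$ of largest Euclidean norm, where $\gamma\in S$. The functional $\ell_0=\langle\cdot,v\rangle/\langle v,v\rangle$ equals one at $v$ and is less than one on $P\setminus\{v\}$.

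Let $\ell=\ell_0+\ell'$, where $\ell'$ is any sufficiently small linear functional with $\ell'(\gamma)=0$. Then $\ell(s)\le|s|$ on $S$, and hence $\ell(h)\le|h|$ on $H$ by Lemma~\ref{lem:word}. Define
\[
f_\ell(x)=\inf_{h\in H}\big(\ell(h)+d(ho,x)\big).
\]
This is finite because $\ell(h)+d(ho,o)\ge0$. It is 1-Lipschitz and satisfies $f_\ell(hx)=f_\ell(x)+\ell(h)$. As $\ell(\gamma)=|\gamma|=\tau$, we get $f_\ell\in\F$.

Since $H$ is abelian, it preserves $\F$ and acts on $\overline G$. If $hx\approx x$, then $\ell(h)=f_\ell(hx)-f_\ell(x)$ does not depend on $\ell'$, which forces $h\in\R\gamma$. So the integer points $H'$ of a coordinate hyperplane not containing $\gamma$ act freely on $\overline G$.

The graph $\overline G$ is connected and locally finite, and its positive rates are at least $p_{\min}$. A 1-Lipschitz function on $\overline G$ pulls back to a 1-Lipschitz function on $G$, and pulling back commutes with the Laplacians. Therefore,
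\[
\kappa([x],[y])\ge\kappa(x,y)\ge0\qquad\text{whenever } x\sim y \text{ and } [x]\ne[y].
\]
So $\overline G$ is admissible. Moreover, each edge of curvature zero at $[x]$ is the image of an edge of curvature zero at $x$. Lemma~\ref{lem:classes}(iii) gives two further such edges within $[x]$.
\end{proof}

\subsection{Betti number estimate for non-negative Ollivier curvature}

Repeated collapsing bounds the rank of a lattice in terms of the degree.

\begin{proposition}\label{prop:rank}
If $\Z^k$ acts freely on an admissible graph, then $\deg_0(x)\ge2k$ for all vertices $x$.
\end{proposition}

\begin{proof}
This is trivial for $k=0$, and Lemma~\ref{lem:collapse} is the induction step.
\end{proof}

We can now prove our first main theorem.

\begin{theorem}\label{th:Ollivier}
Let $G$ be an admissible graph. Then $\pi_1(M_2(G))$ is finitely generated and has a subgroup of finite index isomorphic to $\Z^k$, where
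\[
\beta_1(M_2(G))\le k\le\frac12\min_x\deg_0(x)\le\frac{\deg_{\min}}2 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}, the cover $\widetilde G$ is admissible and $\deg_0(x)=\deg_0(qx)$. The fundamental group acts freely on $\widetilde G$. By Proposition~\ref{prop:abelian}, it is finitely generated and contains some $\Z^k$ with finite index. The image of this subgroup has finite index in the abelianization $H_1(M_2(G);\Z)$, so $\beta_1\le k$. Proposition~\ref{prop:rank} gives the upper bound for $k$.
\end{proof}

\subsection{Harmonic one-forms have the same distribution everywhere}

Now let $G$ be finite, and let $\widetilde G$ be the cover belonging to $\MBE(G)$. A one-form is an antisymmetric function $\alpha(x,y)$ on the oriented edges. It is closed if it sums to zero around all cycles of length at most four. As in \cite[Section~4.6]{HM}, we call a closed form harmonic if $\sum_yp(x,y)\alpha(x,y)$ does not depend on $x$.

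By the maximum principle, $\Delta h$ is constant only if $h$ is constant. Hence $\R^V=\operatorname{Im}\Delta\oplus\R1$, and every cohomology class contains exactly one harmonic form. So the harmonic forms make up a space of dimension $\beta_1(\MBE(G))$.

On $\widetilde G$, a closed form $\alpha$ has a primitive $f$, meaning that $f(y)-f(x)=\alpha(qx,qy)$ for $x\sim y$. We define an operator on functions on $\widetilde G$ by
\[
Tu(x)=\sum_yp(x,y)(f(y)-f(x))\,u(y).
\]
The first half of the next proof is the argument of \cite[Lemmas~3.6 and~3.7]{HM}.

\begin{lemma}\label{lem:commute}
Let $G$ be finite with non-negative Bakry-\'Emery curvature, and let $\alpha$ be harmonic. Then $\Delta T=T\Delta$.
\end{lemma}

\begin{proof}
Since $\Delta f$ is constant, Lemma~\ref{lem:cover} gives $\Delta\Gamma f=2\Gamma_2f\ge0$. The function $\Gamma f$ descends to the finite graph $G$, so it is constant. Thus $\Gamma_2f=0$.

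At each vertex, $\Gamma_2$ is a positive semidefinite form. By the Cauchy-Schwarz inequality, $\Gamma_2(f,u)=0$ for every function $u$. As $Tu=2\Gamma(f,u)+u\Delta f$ and $\Delta f$ is constant, we obtain $\Delta Tu-T\Delta u=4\Gamma_2(f,u)=0$.
\end{proof}

We combine this with an exponential tilt of the Laplacian, a standard device in large deviation theory.

\begin{lemma}\label{lem:law}
Let $G$ be finite with non-negative Bakry-\'Emery curvature, and let $\alpha$ be harmonic. For each $t\ne0$, the rate $p(x,\{y\sim x:\alpha(x,y)=t\})$ does not depend on $x$.
\end{lemma}

\begin{proof}
For $\theta\in\R$ and $h\in\R^V$, let
\[
L_\theta h(x)=\sum_yp(x,y)\big(e^{\theta\alpha(x,y)}h(y)-h(x)\big).
\]
Denote derivatives in $\theta$ by a prime. On $\widetilde G$, we have
\[
\Delta\big(e^{\theta f}\,(h\circ q)\big)=e^{\theta f}\,(L_\theta h)\circ q,\qquad T\big(e^{\theta f}\,(h\circ q)\big)=e^{\theta f}\,(L_\theta'h)\circ q .
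\]
So $L_\theta$ commutes with $L_\theta'$ by Lemma~\ref{lem:commute}.

The matrix $L_\theta$ is irreducible with non-negative off-diagonal entries. By the Perron-Frobenius theorem, it has a unique positive eigenvector $h_\theta$ with $h_\theta(o)=1$ at a fixed vertex $o$, and the eigenvalue $\lambda_\theta$ is algebraically simple. In particular, both are smooth in $\theta$, and $h_0=1$. By commutativity, $L_\theta'h_\theta$ is a multiple of $h_\theta$. Differentiating the eigenvalue equation thus gives
\[
(L_\theta-\lambda_\theta)h_\theta'=\lambda_\theta'h_\theta-L_\theta'h_\theta\in\R h_\theta .
\]
Hence $(L_\theta-\lambda_\theta)^2h_\theta'=0$, and algebraic simplicity yields $h_\theta'\in\R h_\theta$. Since $h_\theta'(o)=0$, we get $h_\theta'=0$. Therefore $h_\theta=1$ for all $\theta$, that is,
\[
\sum_yp(x,y)\big(e^{\theta\alpha(x,y)}-1\big)=\lambda_\theta\qquad\text{for all } x\in V,\ \theta\in\R .
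\]
The functions $\theta\mapsto e^{\theta t}-1$ with $t\ne0$ are linearly independent, and the claim follows.
\end{proof}

\subsection{Betti number estimate for non-negative Bakry-\'Emery curvature}

Our second main theorem follows by applying Lemma~\ref{lem:law} to a generic harmonic form.

\begin{theorem}\label{th:BE}
Every finite graph $G$ with non-negative Bakry-\'Emery curvature satisfies
\[
\beta_1(\MBE(G))\le\frac{\deg_{\min}}2 .
\]
\end{theorem}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_k$ be a basis of the harmonic forms, and let $W\subset\R^k$ be the set of non-zero values of $\omega=(\alpha_1,\ldots,\alpha_k)$. By antisymmetry, $W=-W$. By linear independence, $W$ spans $\R^k$. Hence $|W|\ge2k$.

Choose a linear functional $\ell$ which is injective on the finite set $W\cup\{0\}$. Lemma~\ref{lem:law}, applied to $\ell\circ\omega$, shows that
\begin{equation}\label{eq:c}
c(v)=p\big(x,\{y\sim x:\omega(x,y)=v\}\big)
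\end{equation}
does not depend on $x$ for $v\in W$. This rate is positive at some vertex, and thus at all of them. So every vertex has at least $|W|\ge2k$ neighbors.
\end{proof}

\section{Sharpness of the Betti number estimates}

We now study the case $\beta_1=\deg_{\max}/2$. For Ollivier curvature, we follow the collapsing process. For Bakry-\'Emery curvature, we use the commutation relation once more.

\subsection{Equality for Ollivier curvature forces finiteness}

\begin{theorem}\label{th:rigidO}
Let $G$ be an admissible graph with $\beta_1(M_2(G))=\deg_{\max}/2$. Then $G$ is finite.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:Ollivier}, the fundamental group contains some $\Z^k$ with $\deg_{\max}\le2k$, and this subgroup acts freely on $\widetilde G$. So it suffices to prove the following claim: a free action of $\Z^k$ on an admissible graph with $\deg_{\max}\le2k$ has finitely many orbits.

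For $k=0$, the graph is a single vertex. For $k\ge1$, let $\gamma$, $\overline G$ and $H'$ be as in Lemma~\ref{lem:collapse}. Every vertex has at least two neighbors in its own class and at least one in each adjacent class. So $\overline G$ has maximum degree at most $2k-2$. By induction, there are finitely many classes modulo $H'$.

By Proposition~\ref{prop:rank}, all degrees in $\overline G$ are at least $2k-2$. Hence every vertex has exactly two neighbors in its own class. The periodic geodesic through $x$ from Lemma~\ref{lem:classes}(iii) is therefore a connected component of $[x]$. By Lemma~\ref{lem:classes}(i), it meets every $\langle\gamma\rangle$-orbit in $[x]$. So each class consists of finitely many $\langle\gamma\rangle$-orbits, which proves the claim.
\end{proof}

\begin{remark}
In contrast, infinite graphs can attain $\beta_1=\deg_{\min}/2=k$ for every $k\ge1$. Divide the lattice $\Z^{k+1}$ by the exchange of the first two coordinates, adding up the rates of identified edges. The quotient is admissible, as one sees by pulling back Lipschitz functions, and it has minimum degree $2k$. The translations by $6(e_1+e_2),6e_3,\ldots,6e_{k+1}$ generate a group $\Z^k$ whose non-trivial elements move every vertex by at least six. Dividing by this group gives an infinite admissible graph with $\deg_{\min}=2k$ and $\beta_1\ge k$.
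\end{remark}

\subsection{Equality for Bakry-\'Emery curvature characterizes tori}

For a subgroup $\Lambda\le\Z^k$ of finite index, the torus $\Z^k/\Lambda$ has the edges $x\sim x\pm e_i$.

\begin{theorem}\label{th:rigidBE}
For a finite graph $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has non-negative Bakry-\'Emery curvature and $\beta_1(\MBE(G))=\deg_{\max}/2=k$.
\item $G$ is a torus $\Z^k/\Lambda$ with $\|v\|_1\ge5$ for all $v\in\Lambda\setminus\{0\}$, and $p(x,x\pm e_i)=c(\pm e_i)$ for positive constants $c(\pm e_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii). We use the notation from the proof of Theorem~\ref{th:BE}. Since $2k\le|W|\le\deg(x)\le2k$, we may choose the basis so that $W=\{\pm e_1,\ldots,\pm e_k\}$. Every vertex has exactly one outgoing edge for each value in $W$, and no other edges. So a primitive $F:\widetilde G\to\Z^k$ of $\omega$ is a covering of graphs.

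Let $x\sim y\sim z$ be a path in $\widetilde G$ along which $F$ has increments $u$ and $v\ne\pm u$. Then $z\notin B_1(x)$. Evaluating $\Delta T1_z=T\Delta1_z$ at $x$ for each component of $F$ gives
\[
\sum_{y'}p(x,y')\,p(y',z)\,\big(F(z)-2F(y')+F(x)\big)=0 .
\]
The term $y'=y$ is a positive multiple of $v-u$. Thus $x$ and $z$ have a second common neighbor, and the path through it must have increments $v$ and $u$. So the unit squares of $\Z^k$ lift to closed paths under $F$. As $\Z^k$ becomes simply connected when these squares are filled in, $F$ is an isomorphism.

Deck transformations preserve the increments of $F$, so they form a group $\Lambda$ of translations, and $G=\Z^k/\Lambda$. The condition on $\Lambda$ holds since $q$ is injective on balls of radius two. The rates are given by \eqref{eq:c}.

(ii)$\implies$(i). The differences $\partial_uf=f(\cdot+u)-f$ commute with $\Delta$. This gives
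\[
4\Gamma_2f=\sum_{u,v}c(u)c(v)(\partial_u\partial_vf)^2\ge0,
\]
where $u,v$ run through $\pm e_1,\ldots,\pm e_k$. The graph is $2k$-regular, and cycles of length at most four lift to closed paths in $\Z^k$. So $\pi_1(\MBE(G))$ surjects onto $\Lambda\cong\Z^k$, and $\beta_1\ge k$. Theorem~\ref{th:BE} gives equality.
\end{proof}

\section{Examples}\label{sec:ex}

In this section, we prove Theorem~\ref{th:D}. All three examples are half-cylinders whose circles shrink slightly while the random walk drifts to infinity. This imitates Nabonnand's metric of positive Ricci curvature on $S^1\times\R^3$ \cite{Nab}. The curvature is strictly positive, which leaves room to attach a leaf.

\subsection{An unweighted graph of unbounded degree}

Let $0<\eps\le1/10$ and let $N\ge10$ be an integer. For $n\ge0$, put
\[
\lambda_n=10+2^{-n},\qquad N_n=\lceil N\lambda_0\cdots\lambda_{n-1}\rceil,\qquad r_n=1-\eps2^{-n}.
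\]
Level $n$ consists of the pairs $(s,n)$ with $s\in N_n^{-1}\Z/6\Z$. With distances taken on the circle $\R/6\Z$, the edges are
\[
(s,n)\sim(t,n)\ \text{ if } 0<|s-t|\le r_n,\qquad (s,n)\sim(t,n+1)\ \text{ if } |s-t|\le r_{n+1}/2 .
\]
Attach a leaf to $(0,0)$, and equip the resulting graph $G$ with the normalized Laplacian.

\begin{proposition}
If $\eps$ is small and $N$ is large depending on $\eps$, then $\kappa>0$ on every edge of $G$. Moreover, $\beta_1(M_2(G))\ge1$.
\end{proposition}

\begin{proof}
Each edge moves by less than one on the circle. So cycles of length at most five have winding number zero, while level zero contains a cycle of winding number one. Hence $\beta_1\ge1$. The edge at the leaf has curvature at least $2/\deg((0,0))$, directly from the definition.

Let $x\sim y$ be another edge, with $x$ on level $n$ and $y$ on level $n$ or $n+1$. Write $Pf=f+\Delta f$ for the average over the neighbors. Then
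\[
\kappa(x,y)\ge1-\sup_f|Pf(y)-Pf(x)|,
\]
where $f$ runs through the 1-Lipschitz functions with $f(x)=0$. Fix such an $f$. On the levels $n-1,\ldots,n+2$, it is bounded by an absolute constant. All implied constants below are absolute.

Define periodic step functions on $\R$ by $f_m(\sigma)=f(\lfloor N_m\sigma\rfloor/N_m,m)$. They satisfy
\begin{align}
|f_m(\sigma)-f_m(\sigma')|&\le1&&\text{if }|\sigma-\sigma'|\le r_m-1/N_m,\label{eq:H}\\
|f_m(\sigma)-f_{m+1}(\sigma')|&\le1&&\text{if }|\sigma-\sigma'|\le r_{m+1}/2-1/N_m.\label{eq:V}
\end{align}
We integrate these bounds over intervals. A shift which exceeds the permitted range by $\delta$ then causes an error $O(\delta)$, since $f$ is bounded. Let $A_m(s,l)$ be the mean of $f_m$ over the interval with center $s$ and length $l$. Then
\begin{equation}\label{eq:P}
Pf(s,n)=\hat a_nA_{n+1}(s,r_{n+1})+\hat h_nA_n(s,2r_n)+\hat b_nA_{n-1}(s,r_n)+O(1/N_n),
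\end{equation}
and likewise on level $n+1$. Here $(\hat a_n,\hat h_n,\hat b_n)$ is the probability vector proportional to $(N_{n+1}r_{n+1},2N_nr_n,N_{n-1}r_n)$. We set $N_{-1}=0$ and omit all terms on level $-1$. The error term includes the leaf.

\emph{Edges within a level.} Let $x=(s,n)$ and $y=(t,n)$ with $|s-t|\le r_n$. The difference $A_m(t,l)-A_m(s,l)$ is, up to sign, the integral of $(f_m(\sigma+l)-f_m(\sigma))/l$ over an interval of length $|s-t|$. Hence \eqref{eq:H} gives
\[
|A_{n+1}(t,r_{n+1})-A_{n+1}(s,r_{n+1})|\le\frac{r_n}{r_{n+1}}+O(1/N_n)\le1-\eps2^{-n-1}+O(1/N_n).
\]
The same formula shows that $A_{n-1}(\cdot,r_n)$ is 3-Lipschitz. Comparing shifted intervals by \eqref{eq:H}, and using $r_n-r_{n-1}=\eps2^{-n}$, we obtain
\begin{align*}
|A_n(t,2r_n)-A_n(s,2r_n)|&\le1+O(1/N_n),\\
|A_{n-1}(t,r_n)-A_{n-1}(s,r_n)|&\le1+3\eps2^{-n}+O(1/N_n).
\end{align*}
Since $\hat a_n\ge4/5$ and $\hat b_n\le1/20$, it follows that
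\begin{equation}\label{eq:k1}
\kappa(x,y)\ge\eps2^{-n}/4-O(1/N_n).
\end{equation}

\emph{Edges between levels.} Let $x=(s,n)$ and $y=(t,n+1)$, so that $|s-t|\le1/2$. Put $\delta_n=\eps2^{-n}+1/N_n$ and
\[
Z_n=\lambda_n+2+\lambda_{n-1}^{-1},\qquad (a_n,h_n,b_n)=(\lambda_n,2,\lambda_{n-1}^{-1})/Z_n,
\]
where $\lambda_{-1}^{-1}=0$. We have $Z_n-Z_{n+1}\ge2^{-n-2}$ and $Z_0=13$. So $b_{n+1}\ge b_n$ and $h_{n+1}-h_n\ge2^{-n}/338$. Up to an error $O(\delta_n)$, we may drop the hats in \eqref{eq:P} and replace all $r_m$ by one. This gives
\begin{align*}
Pf(y)-Pf(x)={}&a_{n+1}\big[A_{n+2}(t,1)-A_{n+1}(s,1)\big]+h_n\big[A_{n+1}(t,2)-A_n(s,2)\big]\\
&+b_n\big[A_n(t,1)-A_{n-1}(s,1)\big]+(b_{n+1}-b_n)\big[A_n(t,1)-A_{n+1}(s,1)\big]\\
&+(h_{n+1}-h_n)\big[A_{n+1}(t,2)-A_{n+1}(s,1)\big]+O(\delta_n).
\end{align*}
The five coefficients are non-negative and sum to one. By \eqref{eq:V}, the first four brackets have absolute value at most $1+O(\delta_n)$.

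For the last bracket, split $[t-1,t+1]$ into $[s-\frac12,s+\frac12]$ and the two outer pieces $[t-1,s-\frac12]$ and $[s+\frac12,t+1]$. Shifted by $+1$ and $-1$, respectively, the outer pieces tile $[s-\frac12,s+\frac12]$. By \eqref{eq:H}, the last bracket has absolute value at most $\frac12+O(\delta_n)$. Therefore,
\begin{equation}\label{eq:k2}
\kappa(x,y)\ge2^{-n}/676-O(\eps2^{-n}+1/N_n).
\end{equation}
As $N_n\ge10^nN$, the bounds \eqref{eq:k1} and \eqref{eq:k2} are positive for all $n$ if we first choose $\eps$ small and then $N$ large.
\end{proof}

\subsection{A half-cylinder with a general path metric}

Consider $(\Z/12\Z)\times\N_0$. From $(i,n)$, the rate is $a_n=3+2^{-n}$ to $(i,n+1)$, it is $b_n$ to $(i,n-1)$, and it is $c_n$ to each of $(i\pm1,n)$. Here $b_0=0$ and $b_n=1$ for $n\ge1$. We will attach a leaf to $o=(0,0)$, with a small rate $\eta>0$ towards the leaf and rate $12$ back. For any positive $c_n$, the chain is reversible, so it defines a weighted graph.

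In this subsection, let $c_n=1$. Give the edges within level $n$ the length $l_n=1+2^{-n}$ and all other edges the length one. Let $\varrho$ be the resulting path metric. The curvature of $x\sim y$ is now the infimum of $(\Delta f(x)-\Delta f(y))/\varrho(x,y)$ over all $f$ which are 1-Lipschitz for $\varrho$ and satisfy $f(y)-f(x)=\varrho(x,y)$.

First omit the leaf, and compare equal moves from $x$ and $y$. For an edge within level $n$, we obtain
\[
\Delta f(x)-\Delta f(y)\ge a_n(l_n-l_{n+1})-b_n(l_{n-1}-l_n)\ge2^{-n-1}.
\]
For an edge from level $n$ to level $n+1$, we obtain
\[
\Delta f(x)-\Delta f(y)\ge(a_n-b_n)-(a_{n+1}-b_{n+1})\ge2^{-n-1}.
\]
The leaf changes $\Delta f(o)$ by at most $\eta$, so these edges stay positively curved for $\eta<1/2$. If $x$ is the leaf and $y=o$, then $\Delta f(x)=12>\Delta f(y)$.

For a general path metric, the 2-cells in \cite{HM} are the triangles and the cycles made of three edges and a strictly shorter geodesic. Here, these cycles have fewer than twelve edges, so they do not wind around the cylinder. Hence $\beta_1\ge1$, which proves Theorem~\ref{th:D}(ii).

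\subsection{A half-cylinder with non-negative Bakry-\'Emery curvature}

We use the same graph with $c_n=1-\eps2^{-n}$. On any graph, if $f(x)=0$, then expanding the definition gives
\begin{equation}\label{eq:G2}
\begin{split}
4\Gamma_2f(x)={}&\sum_{y,z}p(x,y)p(y,z)\big(f(z)-2f(y)\big)^2\\
&-\sum_yp(x,y)\big(D(x)+D(y)\big)f(y)^2+2(\Delta f(x))^2 .
\end{split}
\end{equation}
First omit the leaf. Let $x=(i,n)$, and write $f(i\pm1,n)=u\pm s$ and $f(i,n\pm1)=v_\pm$. For $n=0$, the variable $v_-$ is absent. Put
\[
D_n=a_n+b_n+2c_n,\qquad m_\pm=\frac{2c_nc_{n\pm1}}{c_n+c_{n\pm1}}.
\]
Minimizing \eqref{eq:G2} over the values of $f$ at distance two from $x$ gives
\begin{align*}
4\Gamma_2f(x)\ge{}&(8c_n^2-4c_nD_n)(u^2+s^2)+2(2c_nu+a_nv_++b_nv_-)^2\\
&+4a_nm_+\big((u-v_+)^2+s^2\big)+a_n(4b_{n+1}-D_n-D_{n+1})v_+^2\\
&+4b_nm_-\big((u-v_-)^2+s^2\big)+b_n(4a_{n-1}-D_n-D_{n-1})v_-^2 .
\end{align*}
The coefficient of $s^2$ is
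\[
4a_n(m_+-c_n)+4b_n(m_--c_n)=\eps2^{-n}\big(a_n-2b_n+O(\eps)\big),
\]
which is positive for small $\eps>0$. For $\eps=0$, the remaining form in $(u,v_+,v_-)$ equals
\begin{align*}
8u^2+2a_nb_n(v_++v_-)^2&+a_n\big(a_n-a_{n+1}+3(b_{n+1}-b_n)\big)v_+^2\\
&+b_n\big(b_n-b_{n-1}+3(a_{n-1}-a_n)\big)v_-^2 ,
\end{align*}
which is at least $2^{-n}(u^2+v_+^2+v_-^2)$. For $\eps>0$, its coefficients change by $O(\eps2^{-n})$. So we can fix $\eps$ such that $\Gamma_2f\ge K_n\Gamma f$ on level $n$, with constants $K_n>0$.

Now attach the leaf, and let $D$, $\Delta$ and $\Gamma$ still refer to the graph without it. By \eqref{eq:G2}, only $o$ and its neighbors are affected. At an old neighbor $x$ of $o$, the value $4\Gamma_2f(x)$ drops by at most $2\eta\Gamma f(x)$. At $o$, with $f(o)=0$ and value $t$ at the leaf, it changes by at least
\[
\eta\big((36-D(o))t^2+4t\Delta f(o)-2\Gamma f(o)\big)\ge-C\eta\,\Gamma f(o)
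\]
for an absolute constant $C$, since $D(o)\le6$. At the leaf, with $f$ vanishing there, it is at least $12(12-D(o)-\eta)f(o)^2$. Hence the Bakry-\'Emery curvature is non-negative for small $\eta$.

No cycle of length at most four winds around the cylinder, so $\beta_1(\MBE(G))\ge1$. This proves Theorem~\ref{th:D}(iii).

\begin{thebibliography}{99}

\bibitem{BCH} S. Bai, H. Cheng and B. Hua, \emph{Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth}, arXiv:2612.08697 (2026).

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{Bochner} S. Bochner, \emph{Vector fields and Ricci curvature}, Bull. Amer. Math. Soc. 52 (1946), 776--797.

\bibitem{BB} C. Brena and E. Bru\`e, \emph{Ollivier--Ricci curvature on groups of polynomial growth}, arXiv:2608.14232 (2026).

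\bibitem{BHM} C. Brena, T. Hutchcroft and F. M\"unch, \emph{Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth}, arXiv:2512.03968v2 (2026).

\bibitem{BNS} E. Bru\`e, A. Naber and D. Semola, \emph{Fundamental groups and the Milnor conjecture}, Ann. of Math. 201 (2025), 225--289.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{A short proof of polynomial growth under nonnegative Ollivier--Ricci curvature}, arXiv:2612.15157 (2026).

\bibitem{Forman} R. Forman, \emph{Bochner's method for cell complexes and combinatorial Ricci curvature}, Discrete Comput. Geom. 29 (2003), 323--374.

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem{HM} M. Hehl and F. M\"unch, \emph{Betti number estimates for non-negatively curved graphs}, arXiv:2503.11222 (2025).

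\bibitem{KMY} M. Kempton, F. M\"unch and S.-T. Yau, \emph{Relationships between cycle spaces, gain graphs, graph coverings, fundamental groups, path homology, and graph curvature}, arXiv:1710.01264 (2017).

\bibitem{LLY} Y. Lin, L. Lu and S.-T. Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J. 63 (2011), 605--627.

\bibitem{LY} Y. Lin and S.-T. Yau, \emph{Ricci curvature and eigenvalue estimate on locally finite graphs}, Math. Res. Lett. 17 (2010), 343--356.

\bibitem{Mane} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. 28 (1997), 141--153.

\bibitem{Milnor} J. Milnor, \emph{A note on curvature and fundamental group}, J. Differential Geom. 2 (1968), 1--7.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. 356 (2019), 106759.

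\bibitem{Nab} P. Nabonnand, \emph{Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris S\'er. A 291 (1980), 591--593.

\bibitem{Ollivier} Y. Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{Wei} G. Wei, \emph{Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups}, Bull. Amer. Math. Soc. 19 (1988), 311--313.

\bibitem{Zhao} S. Zhao, \emph{Sharp growth exponents for graphs with nonnegative Lin-Lu-Yau curvature}, arXiv:2612.33406 (2026).

\end{thebibliography}

\end{document}
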